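# Separating energy dependent astrophysical neutrino flavor ratios from new physics effects without a source model

Claude

*Autonomous unpublished manuscript*

**Abstract**

The ratio of muon tracks to cascades in a neutrino telescope depends on energy both through the source and through possible new physics during propagation. Mehta and Winter separated the two effects for a known source model, and found that this works best for magnetic fields between $10^3$ and $10^6$ Gauss. We show that, in principle, neither a source model nor muon damping is needed. If the pion spectrum has a break or a cutoff, the track and cascade spectra over a factor of nine in energy uniquely determine the three invisible decay rates, or the decoherence parameters, together with the muon cooling law. The pion spectrum and smooth backgrounds may be unknown. The result covers pion beam sources, and also equal lifetimes, which cancel in every flavor ratio. For adiabatic and synchrotron cooling, we construct an estimator whose error falls as the inverse square root of the exposure, for an open and dense set of pion spectra. We assume unpolarized muons and ideal energy reconstruction.

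## 1 Introduction

Astrophysical neutrinos travel far enough to reveal very slow decay [1] or very weak quantum decoherence [2]. Both effects make the flavor composition at Earth energy dependent. So does the source, because muons may cool before they decay [3, 4] and because the flavor ratio depends on the shape of the pion spectrum [5].

Mehta and Winter [6] studied this interplay with the source model of Ref. [7], whose parameters they took to be known from other messengers. They counted the scenarios that can be distinguished across the Hillas plot. Sources with $10^3\lesssim B/\mathrm{Gauss}\lesssim10^6$ do best, since they change from a pion beam to a muon damped source. A pion beam alone leaves three of seven decay scenarios almost degenerate, and all four decoherence scenarios degenerate.

Later work has treated the unknown source in two ways. The first is to allow any source composition at each energy [8]. This is robust, but it misses every effect that stays inside the standard region of the flavor triangle. The second is to fit a parametrized source, as has been done for flavor transitions [9], lifetimes [10], flavor universal neutrino loss [11] and magnetic fields [12, 13]. The outcome can then depend on the parametrization. For example, the projected lifetime bounds from NGC 1068 nearly vanish for most of the source models in Ref. [10]. To our knowledge, it has not been shown that source and propagation can be separated when the parent spectrum is an arbitrary function.

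In the present work, we establish

1. the uniqueness of the propagation probabilities and of the cooling law, for a source with one spectral break (Theorem 1), and
2. the convergence of an estimator that uses neither the pion spectrum nor the magnetic field as input (Theorem 2).

The mechanism is that the direct neutrinos from pion decay show a spectral break at an energy where the neutrinos from muon decay are smooth. This feature acts as a pure $\nu_\mu$ beam even if the muons lose no energy. Our decay kinematics is that of Ref. [5]. The idea of eliminating the pion spectrum by differentiating a two-body decay spectrum is taken from work on the gamma-ray connection [14].

We set up the framework in Sec. 2 and describe the flavor structure of a break in Sec. 3. Section 4 contains the uniqueness result and Sec. 5 the estimator. We summarize in Sec. 6. The two theorems are proved in the appendices.

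## 2 Flavor ratio framework

### 2.1 Source fluxes

We add neutrinos and antineutrinos, and absorb redshift and Lorentz boost into the energy scale. Let
$$r=m_\mu^2/m_\pi^2\approx0.573,\qquad \rho=1-r\approx0.427,\qquad \sigma=\rho/r\approx0.745 .$$
The spectrum $\Pi$ of pions at decay is any nonnegative measure that gives finite fluxes. Pion cooling is thus already contained in $\Pi$. The direct $\nu_\mu$ spectrum and the muon injection spectrum are
$$F(E)=\frac1\rho\int_{E/\rho}^\infty\Pi(\varepsilon)\frac{d\varepsilon}{\varepsilon},\qquad Q(E)=\frac1\rho\int_E^{E/r}\Pi(\varepsilon)\frac{d\varepsilon}{\varepsilon}.\tag{1}$$
If $Y$ is the spectrum of muons at decay, the $\nu_e$ and $\nu_\mu$ fluxes are [5]
$$u(E)=\int_E^\infty k_e\Big(\frac E\varepsilon\Big)Y(\varepsilon)\frac{d\varepsilon}{\varepsilon},\qquad v(E)=F(E)+\int_E^\infty k_\mu\Big(\frac E\varepsilon\Big)Y(\varepsilon)\frac{d\varepsilon}{\varepsilon},\tag{2}$$
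with $k_e(y)=2-6y^2+4y^3$ and $k_\mu(y)=\frac53-3y^2+\frac43y^3$. The source flavor ratio is $\widehat X=u/v$.

These kernels describe unpolarized muons. References [5–7] instead conserve the helicity, which is exact for $g=2$. However, the anomalous moment makes the helicity oscillate in a uniform field with frequency $\omega=a_\mu eB_\perp/m_\mu$ [15]. Averaging over the decay time suppresses it by $1/(1+x^2)$, where
$$x=\omega\gamma\tau_\mu\approx2\,(B_\perp/\mathrm{Gauss})(E_\mu/\mathrm{TeV}).$$
Our assumption is therefore appropriate for $B\gtrsim1$ Gauss and $E_\mu\gtrsim10$ TeV, far below the onset of muon damping.

With $\vartheta=-E\,d/dE$, Eqs. (1) and (2) give three exact identities:
$$\begin{aligned}
Y&=\mathcal Du\equiv\tfrac1{12}\vartheta(\vartheta+2)(\vartheta+3)u,\\
F&=\mathcal F(u,v)\equiv v-\tfrac16(\vartheta+5)u,\\
Q(E)&=(\mathcal AF)(E)\equiv F(\rho E)-F(\sigma E).
\end{aligned}\tag{3}$$
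The third is immediate. For the other two, put $J_k=E^k\int_E^\infty Y\varepsilon^{-k-1}d\varepsilon$, so that $(\vartheta+k)J_k=Y$. Then $u=2J_0-6J_2+4J_3$ and $\vartheta u=12(J_2-J_3)$, and both follow by substitution.

### 2.2 Muon transport

For continuous energy losses, the steady state equation is
$$Q=Y-\partial_E(\lambda Y),\qquad \lambda(E)=|dE/dt|\,t_{\rm decay}.\tag{4}$$
Adiabatic and synchrotron cooling give $\lambda=k_1E^2+k_2E^3$, with $k_2\propto B^2$. More generally, we let $\lambda$ be any function that is analytic and either positive or identically zero in the energy window $W=[E_-,E_+]$. Throughout, "analytic" means real analytic.

Most of our argument needs even less. We call the transport *regular* if, on $W$,
$$Y(E)=K_0(E)Q(E)+\int_E^{E_+}K(E,\varepsilon)Q(\varepsilon)\,d\varepsilon+Y_0(E),\tag{5}$$
where $K_0$, $Y_0$ and $K$ are analytic on $W$ or $W\times W$, and $K\ge0$ for $\varepsilon\ge E$. We also require that either $K_0>0$, or $K_0\equiv0$ and $K(E,E)>0$.

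Equation (4) is regular. For $\lambda\equiv0$ we have $Y=Q$. Otherwise $K_0=0$ and $K=\lambda(E)^{-1}\exp(-\int_E^\varepsilon dE'/\lambda)$, and $Y_0$ describes the muons born above the window. Equation (5) also allows muon escape, and several magnetic fields that share one pion spectrum.

### 2.3 Propagation and the flavor ratio at the detector

As in Ref. [6], tracks measure the $\nu_\mu$ flux $T$, cascades measure the $\nu_e+\nu_\tau$ flux $C$, and $\widehat R=T/C$. With $S=T+C$,
$$\begin{pmatrix}T\\S\end{pmatrix}=M(E)\begin{pmatrix}u\\v\end{pmatrix}+b(E),\qquad M=\begin{pmatrix}P_{e\mu}&P_{\mu\mu}\\ \sum_\beta P_{e\beta}&\sum_\beta P_{\mu\beta}\end{pmatrix}.\tag{6}$$
The background $b$ is an unknown function, analytic on $W$. It may contain neutrinos from kaons, neutrons, other emission regions or the atmosphere, provided that these have no break of their own in $W$.

Write $e_i=|U_{ei}|^2$ and $\mu_i=|U_{\mu i}|^2$. We use the two classes of Ref. [6].

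**Invisible decay.** With $a_i=m_iL/\tau_i^0$,
$$M=\sum_iD_iM_i,\qquad D_i=e^{-a_i/E},\qquad M_i=\begin{pmatrix}\mu_i\\1\end{pmatrix}\begin{pmatrix}e_i&\mu_i\end{pmatrix}.\tag{7}$$

**Quantum decoherence.** The second row of $M$ is $(1,1)$. With $D_\kappa=\exp(-2\kappa LE^n)$ and an integer $n\neq0$,
$$\begin{aligned}
P_{\mu\mu}&=\tfrac13+\alpha D_\Psi+\beta D_\delta,\qquad \alpha=\tfrac12(\mu_1-\mu_2)^2,\quad\beta=\tfrac16(1-3\mu_3)^2,\\
P_{e\mu}&=\tfrac13+\tfrac12(e_1-e_2)(\mu_1-\mu_2)D_\Psi+\tfrac16(1-3e_3)(1-3\mu_3)D_\delta .
\end{aligned}\tag{8}$$

For these two classes we take the mixing as known and assume
$$0<\mu_1<\mu_2<\mu_3,\qquad e_1>e_2>e_3,\qquad\alpha\ne\beta.\tag{9}$$
This holds for the mixing of Ref. [6], where $\mu=(0.159,0.341,0.5)$ and $e_i=1-2\mu_i$. It also holds at the normal ordering best fit of Ref. [16] with Super-Kamiokande data, where $\mu\approx(0.11,0.43,0.46)$.

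Condition (9) makes $M$ invertible. For decay,
$$\det M=\sum_{i<j}D_iD_j(\mu_i-\mu_j)(e_i\mu_j-e_j\mu_i)<0 .$$
For decoherence, $\det M=P_{e\mu}-P_{\mu\mu}$, in which both $D_\Psi$ and $D_\delta$ have negative coefficients.

## 3 Flavor structure of a spectral break at the source

We say that $\Pi$ has a *break* at $\varepsilon_0$ if, on $[\varepsilon_0/6,4\varepsilon_0]$,
$$\Pi(\varepsilon)=\Pi_+(\varepsilon)+H(\varepsilon_0-\varepsilon)\,h(\varepsilon).\tag{10}$$
Here $H$ is the step function, $\Pi_+$ and $h$ are analytic on that interval, and $h$ has no zero in $(r\varepsilon_0,\varepsilon_0)$. Outside the interval, $\Pi$ is arbitrary. Broken power laws and spectra that end at a maximal energy are examples. We take
$$W=[\varepsilon_0/6,\,3\varepsilon_0/2],$$
and write $\simeq$ for equality up to a function analytic on $W$.

With $G(E)=\rho^{-1}\int_E^{\varepsilon_0}h\,d\varepsilon/\varepsilon$, Eq. (1) gives
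$$F\simeq H(\rho\varepsilon_0-E)\,G(E/\rho),\qquad Q\simeq H(\varepsilon_0-E)\,G(E)-H(r\varepsilon_0-E)\,G(E/r).\tag{11}$$
The break thus appears at three energies. The direct neutrinos show it at $\rho\varepsilon_0$. The muons and their decay products show it only at $r\varepsilon_0$ and $\varepsilon_0$.

Near $\rho\varepsilon_0$, the non-analytic part of $(T,S)$ is therefore proportional to the second column of $M$. Let $[\,\cdot\,]$ denote the jump at this energy, and let $k$ be the order of the first discontinuous derivative. For a sharp cutoff $k=1$, and for a broken power law $k=2$. Then
$$\frac{[\partial_E^kT]}{[\partial_E^kC]}=\frac{P_{\mu\mu}}{P_{\mu e}+P_{\mu\tau}}\bigg|_{E=\rho\varepsilon_0}.\tag{12}$$
This is exactly the flavor ratio of a muon damped source, whatever the magnetic field. It also holds for polarized muons, because the injection spectrum of each helicity is analytic near $\rho\varepsilon_0$.

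Table 1 shows the consequence for the scenarios of Ref. [6]. Equation (12) alone separates all seven decay scenarios, and all four decoherence scenarios, by more than 6% within each class. Of course, a ratio of jumps is harder to measure than $\widehat R$ itself.

| Scenario | $\widehat R$ at $\widehat X=1/2$ | Eq. (12) |
|---|---|---|
| Standard | 0.50 | 0.64 |
| $\nu_1,\nu_3$ stable | 0.49 | 0.72 |
| $\nu_2$ stable | 0.52 | 0.52 |
| $\nu_1$ stable | 0.19 | 0.19 |
| $\nu_1,\nu_2$ stable | 0.33 | 0.39 |
| $\nu_2,\nu_3$ stable | 0.73 | 0.77 |
| $\nu_3$ stable | 1.00 | 1.00 |
| $\Psi>0,\ \delta=0$ | 0.50 | 0.60 |
| $\Psi=0,\ \delta>0$ | 0.50 | 0.54 |
| $\Psi,\delta>0$ | 0.50 | 0.50 |

**Table 1:** Complete decay and complete decoherence, for the mixing parameters of Ref. [6].

## 4 Energy dependent new physics scenarios

Using all three features gives much more than Eq. (12). We call $M$ *number conserving* if its second row is $(1,1)$. In the spirit of Ref. [17], we call it of *damping type* if each entry is a finite sum $\sum_kc_ke^{p_k(E)}$, where the $c_k$ are constants and the $p_k$ are polynomials in $E$ and $1/E$. This includes Eqs. (7) and (8), for any mixing parameters.

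**Theorem 1.** *Consider a source with a break at $\varepsilon_0$ and regular transport. Suppose that a second source, with an arbitrary pion spectrum, regular transport and its own analytic background, gives the same $T$ and $C$ on $W$. Let the two propagation matrices $M$ and $\tilde M$ be analytic and invertible on $W$.*

*(i) If both are number conserving, then $M=\tilde M$.*

*(ii) If both are of damping type, then $M=c\tilde M$ for a constant $c$.*

*(iii) In either case, if both sources obey Eq. (4), then $\lambda=\tilde\lambda$ on $W$.*

The proof is in Appendix A. The constant $c$ is the unavoidable degeneracy with the source luminosity. Part (i) needs no model of the new physics: it determines $P_{e\mu}(E)$ and $P_{\mu\mu}(E)$ as functions. Part (iii) turns the magnetic field from an input into an output.

### 4.1 Neutrino decay

The three matrices $M_i$ are linearly independent. Indeed, by Eq. (9), a combination of two of them with nonzero coefficients has rank two, whereas the third has rank one. Hence $M=c\tilde M$ gives $e^{-a_i/E}=c\,e^{-\tilde a_i/E}$, and so $a_i=\tilde a_i$ for each $i$. All three rates are determined, with no assumption that they are equal or that decay is complete.

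This includes the case $a_1=a_2=a_3>0$, which is absent from Ref. [6] and which leaves $\widehat R(E)$ unchanged. It is visible because the flavor ratio retains the shape of the emitted spectrum, which can be compared with the shape of the detected one. By part (ii), the same holds for any flavor universal loss $\exp(-\gamma E^n)$ with integer $n\ne0$.

### 4.2 Quantum decoherence

Part (i) determines $\alpha D_\Psi+\beta D_\delta$. The weights $\alpha$ and $\beta$ are positive and different. Thus $\Psi$ and $\delta$ are determined, and so is $n$ unless both vanish.

Decay cannot imitate decoherence, even for $n=-1$. If it did, the second row of $M=c\tilde M$ would make $\sum_i\mu_ie^{-a_i/E}$ constant, which forces all $a_i=0$.

### 4.3 Sources without a break

The break cannot be dropped from Theorem 1, even if there are no backgrounds. Let $\Pi>0$ have finite total mass, and let $\Pi$, $\lambda>0$ and an invertible $M$ be analytic. Take any analytic $\tilde M$ that is sufficiently close to $M$, with three derivatives, near $[\rho E_-,E_+]$. Choose a smooth compactly supported $\chi$ that equals one on this interval and vanishes outside that neighborhood. Put
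$$(\tilde u,\tilde v)^{\mathsf T}=\big[1+\chi(\tilde M^{-1}M-1)\big](u,v)^{\mathsf T}.$$
Define $\tilde Y,\tilde F,\tilde Q$ by Eq. (3), and set
$$\tilde\Pi(\varepsilon)=\rho\,(\vartheta\tilde F)(\rho\varepsilon),\qquad \tilde\lambda(E)=\frac1{\tilde Y(E)}\int_E^\infty(\tilde Q-\tilde Y)\,d\varepsilon .$$

On $[E_-,\infty)$, these functions differ from the original ones only slightly and only on a compact set, so they remain positive. They satisfy Eqs. (1), (2) and (4), $\tilde\lambda$ is analytic on $W$, and the detected spectra on $W$ are unchanged. For an analytic spectrum, a free cooling law can therefore hide any sufficiently small new physics effect.

## 5 Sources with unknown position on the Hillas plot

Theorem 1 uses exact spectra and a sharp break. We now allow finite statistics and smooth spectra. In return, we assume $\lambda=k_1E^2+k_2E^3$ with unknown $k_1,k_2\ge0$, and no background. The window $[E_-,E_+]$ may be any interval with $E_+\ge9E_-$.

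Equations (3) and (4) combine to
$$(1-\partial_E\lambda)\,\mathcal Du-\mathcal A\mathcal F(u,v)=0,\tag{13}$$
where $\partial_E$ acts on everything to its right. The pion spectrum has dropped out. Multiply by a smooth function $\varphi$ with compact support in $(E_-/\rho,E_+)$ and integrate by parts. With $\vartheta^*=1+E\,d/dE$, this gives the sum rules
$$\int(w_eu-w_\mu v)\,dE=0,\tag{14}$$
$$w_\mu=\frac{\varphi(E/\rho)}\rho-\frac{\varphi(E/\sigma)}\sigma,\qquad w_e=\frac{\vartheta^*+5}6\,w_\mu+\frac{\vartheta^*(\vartheta^*+2)(\vartheta^*+3)}{12}\,(\varphi+\lambda\,\partial_E\varphi).$$
Both weights vanish outside the window.

Let $q$ collect $k_1$, $k_2$ and the new physics rates, each in a bounded closed range. The parameter set $\mathcal P$ consists of the following compact convex pieces, which meet where the rates vanish:

- decay with three independent rates $(a_1,a_2,a_3)$;
- decoherence with $(\Psi,\delta)=(\kappa,\kappa)$, $(\kappa,0)$ or $(0,\kappa)$, for $n=2$ and $n=-1$, as in Ref. [6].

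Fix test functions $\varphi_j$ with dense linear span, scaled so that $\|\varphi_j\|_{C^5}\le2^{-j}$. For a trial value $\tilde q$, insert $\tilde M^{-1}(T,S)^{\mathsf T}$ and $\tilde\lambda$ into the left side of Eq. (14). This defines a square summable sequence $\mathcal R(\tilde q)$, which vanishes at the true $q$.

Each component of $\mathcal R$ is a weighted event count. We model tracks and cascades as Poisson processes with rates $tA_TT$ and $tA_CC$, where $t$ is the exposure and the known acceptances $A_T,A_C$ are bounded below. Replacing the integrals by sums over events, with weights $1/(tA_T)$ and $1/(tA_C)$, gives $\widehat{\mathcal R}$. Let $\hat q$ minimize $\|\widehat{\mathcal R}\|$ over $\mathcal P$, as in the method of moments [18].

**Theorem 2.** *Fix the true $q\in\mathcal P$. There is a set $\mathcal O$ of pion spectra, open and dense among finite positive measures in the weak topology, such that for each $\Pi\in\mathcal O$,*
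$$\big\langle|\hat q-q|^2\big\rangle\le \mathrm{const}/t .\tag{15}$$
*The set $\mathcal O$ contains every such measure with a break at an energy $\varepsilon_0$ for which $[\varepsilon_0/6,3\varepsilon_0/2]$ lies in the window.*

The proof is in Appendix B. The estimator uses neither $\Pi$ nor the position of the break. Nevertheless, its rate is that of a fit with a known source, and it holds for every $k_2$, including negligible cooling. Since $\mathcal O$ is open, it also contains rounded breaks and smooth cutoffs that are sufficiently close to sharp ones.

## 6 Summary and discussion

We have shown that the energy dependence of the source and that of new physics can be separated using only tracks and cascades. Compared to Ref. [6], the source parameters need not be known, muon damping is not required, and the three lifetimes are determined individually. Compared to the fits of Refs. [9–13], the parent spectrum is an arbitrary function. Compared to Ref. [8], effects that stay inside the standard flavor region are identified as well, because decay kinematics links different energies.

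These results concern what can be determined and at which rate. We have not evaluated the constant in Eq. (15), and strongly magnetized sources may well remain the most sensitive ones. We also do not claim that present statistics suffice. Even distinguishing pion decay from muon damping in a single source is demanding [13].

Finite energy resolution and radiative corrections are not included. For fields too weak to depolarize the muons, we have established only Eq. (12). Finally, Theorem 2 does not say how much a break may be rounded, although for a given spectrum this reduces to checking the explicit inequality (21).

## A Proof of Theorem 1

We set $\varepsilon_0=1$. We take $h>0$ on $(r,1)$, since the other sign only reverses the signs below. We repeatedly use that solutions of a linear differential equation are analytic wherever the coefficients and the source are analytic and the leading coefficient is nonzero. This also holds for solutions in the sense of distributions.

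### A.1 Singular points

**Lemma 1.** *For regular transport and any pion spectrum, $u$ is analytic at an interior point $E_0$ of $W$ if and only if $Q$ is.*

*Proof.* Since $Y=\mathcal Du$, the function $u$ is analytic at $E_0$ exactly when $Y$ is. Near $E_0$, Eq. (5) reads
$$Y=K_0Q+\int_E^{E_0}KQ\,d\varepsilon+\text{analytic}.$$
If $Q$ is analytic, so is $Y$. Conversely, this is a Volterra equation of the second kind for $Q$, after one differentiation if $K_0\equiv0$. If $Y$ is analytic, its unique solution is given by a Neumann series that converges in a complex disc around $E_0$. ∎

For the source with a break, define the following functions, which are analytic on $W$:
$$\begin{aligned}
Y_1&=K_0G+\int_E^1K(E,\varepsilon)G(\varepsilon)\,d\varepsilon,& u_1&=\int_E^1k_e\Big(\frac E\varepsilon\Big)Y_1\frac{d\varepsilon}\varepsilon,\\
Y_2&=-K_0G(E/r)-\int_E^rK(E,\varepsilon)G(\varepsilon/r)\,d\varepsilon,& u_2&=\int_E^rk_e\Big(\frac E\varepsilon\Big)Y_2\frac{d\varepsilon}\varepsilon .
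\end{aligned}$$
Equations (2), (5) and (11) give
$$Y\simeq H(1-E)Y_1+H(r-E)Y_2,\qquad u\simeq H(1-E)u_1+H(r-E)u_2.\tag{16}$$
Since $G>0$ on $[r,1)$, we have $Y_1>0$ on $[r,1)$ and $Y_2<0$ on $[r^2,r)$. Moreover, $k_e=2(1-y)^2(1+2y)>0$ for $0\le y<1$. Hence $u_1(r)>0$, whereas $u_2(r)=0$ and $u_2\not\equiv0$. Thus $u_1$ and $u_2$ are linearly independent.

### A.2 Transformations compatible with the decay chain

**Lemma 2.** *Let $N$ be a $2\times2$ matrix function analytic on $W$. Let $(\tilde u,\tilde v)^{\mathsf T}\simeq N(u,v)^{\mathsf T}$, $\tilde F=\mathcal F(\tilde u,\tilde v)$ and $\tilde Q=\mathcal A\tilde F$. Suppose that, at each of the energies $\rho$, $r/\sigma$ and $1/\sigma$, the function $\tilde u$ is analytic if and only if $\tilde Q$ is. Then, for some analytic function $g$,*
$$N=\begin{pmatrix}g&0\\ \vartheta g/6&g\end{pmatrix}.\tag{17}$$

*Proof.* The functions $\tilde u$ and $\tilde F$ are analytic in $W$ except possibly at $\rho$, $r$ and $1$. At the three test energies, $\tilde Q$ involves $\tilde F$ at the following points, all interior to $W$:

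| $E$ | $\rho E$ | $\sigma E$ |
|---|---|---|
| $\rho\approx0.427$ | $0.182$ | $0.318$ |
| $r/\sigma\approx0.769$ | $0.328$ | $r$ |
| $1/\sigma\approx1.342$ | $r$ | $1$ |

By the first row, $\tilde Q$ is analytic at $\rho$, and hence so is $\tilde u$. Near this point, $\tilde u$ equals $N_{12}(E)H(\rho-E)G(E/\rho)$ plus an analytic function. The product of a step and an analytic function is analytic only if that function vanishes identically. Since $G\not\equiv0$, we get $N_{12}\equiv0$.

Inserting $v=F+(\vartheta+5)u/6$ now gives
$$\tilde F\simeq N_{22}F+A_1\vartheta u+A_0u,$$
$$A_1=\frac{N_{22}-N_{11}}6,\qquad A_0=N_{21}+5A_1-\frac{\vartheta N_{11}}6 .$$

In the second row, $\tilde u$ is analytic at $E$, so $\tilde Q$ is too. As $\tilde F$ is analytic at $\rho E$, it must be analytic at $r$. The third row then shows in the same way that $\tilde F$ is analytic at $1$.

The function $F$ is analytic at both points, and $u_1(1)=u_2(r)=0$. Equation (16) therefore yields
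$$A_1\vartheta u_j+A_0u_j\equiv0,\qquad j=1,2 .$$
The Wronskian of two linearly independent analytic functions does not vanish identically. Hence $A_1\equiv A_0\equiv0$, which is Eq. (17). ∎

### A.3 Completion of the proof

Let $\mathcal E$ be the field of quotients of the exponential sums defined in Sec. 4.

**Lemma 3.** *If $f$ and $\vartheta f$ both belong to $\mathcal E$, then $f$ is constant.*

*Proof.* Exponentials $e^{p_k}$ whose exponents differ by nonconstant terms are linearly independent over the rational functions. This classical fact follows by dividing a shortest relation by one of its terms and differentiating. After clearing denominators, it shows that the integer powers $E^n$ are linearly independent over $\mathcal E$.

No $\vartheta p_k$ has a constant term, so $\vartheta f=\sum_{n\ne0}E^nf_n$ with finitely many $f_n\in\mathcal E$. If $\vartheta f\in\mathcal E$, independence forces $\vartheta f=0$. ∎

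Equal detected spectra imply $(\tilde u,\tilde v)^{\mathsf T}\simeq N(u,v)^{\mathsf T}$ with $N=\tilde M^{-1}M$. The second source satisfies Eq. (3) and Lemma 1, so Lemma 2 applies.

In case (i), $(1,1)N=(1,1)$. The second column gives $g=1$, so $N=1$.

In case (ii), the entries of $N$ belong to $\mathcal E$. Lemma 3 makes $g$ a constant $c$, so $N=c$.

For (iii), we have $N=c\ne0$. Thus $\tilde Y-cY$ and $\tilde Q-cQ$ are analytic near $E=1$. Subtracting the two versions of Eq. (4) shows that $\partial_E[(\tilde\lambda-\lambda)Y]$ is analytic there. By Eq. (16), $(\tilde\lambda-\lambda)Y_1\equiv0$, and hence $\tilde\lambda=\lambda$. ∎

## B Proof of Theorem 2

In B.1 and B.2, the spectrum has a break, and $W$ is the corresponding part of the window.

### B.1 The residual has only one zero

If $\mathcal R(\tilde q)=0$, then $(\tilde u,\tilde v)^{\mathsf T}=\tilde M^{-1}M(u,v)^{\mathsf T}$ satisfies Eq. (13) with $\tilde\lambda$, as a distribution. This differential equation implies the hypothesis of Lemma 2. Appendix A.3 and Secs. 4.1 and 4.2 then give $\tilde q=q$.

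### B.2 The zero is simple

Suppose that the derivative of $\mathcal R$ at $q$ vanishes in a direction $\dot q$ along one piece of $\mathcal P$. With $N=-M^{-1}\dot M$ and $(\dot u,\dot v)^{\mathsf T}=N(u,v)^{\mathsf T}$, this means
$$(1-\partial_E\lambda)\mathcal D\dot u-\mathcal A\mathcal F(\dot u,\dot v)=\partial_E(\dot\lambda Y).\tag{18}$$
The right side is analytic at the three test energies. By Lemma 2, $N$ has the form (17).

For decoherence, $(1,1)N=0$. Hence $g=0$ and $\dot M=0$, so $\dot\kappa=0$ by Eq. (8).

For decay, $EN=M^{-1}\sum_i\dot a_iD_iM_i$ has entries in $\mathcal E$. Put $\gamma=Eg$. Then both $\gamma$ and $6EN_{21}=\gamma+\vartheta\gamma$ belong to $\mathcal E$, so $\gamma$ is constant by Lemma 3. With $c_i=\dot a_i-\gamma$, the two columns of Eq. (17) become
$$\sum_ic_iD_i\mu_i\binom{\mu_i}1=0,\qquad \sum_ic_iD_ie_i\binom{\mu_i}1=\frac\gamma6\sum_iD_i\mu_i\binom{\mu_i}1.\tag{19}$$

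Any two of the vectors $(\mu_i,1)$ are independent. Unless all three $a_i$ coincide, grouping equal exponentials in the first equation therefore gives $c_i=0$.

If they all coincide, write $\mu_2=s\mu_1+(1-s)\mu_3$ with $0<s<1$. The first equation gives $(c_i\mu_i)=\eta\,(s,-1,1-s)$ for some $\eta$. Let $p=\sum_i\mu_i^2$ and $f_i=1-p/\mu_i$. Eliminating $\gamma$ from the second equation gives
$$\eta\,\big[se_1f_1-e_2f_2+(1-s)e_3f_3\big]=0.\tag{20}$$
Since $\mu_1<p<\mu_3$, we have $f_1<0<f_3$. Strict concavity of $1-p/\mu$ and Eq. (9) then imply
$$e_2f_2>e_2\big[sf_1+(1-s)f_3\big]>se_1f_1+(1-s)e_3f_3 .$$
Hence $\eta=0$, and again $c_i=0$.

In both cases, the second equation in (19) now gives $\gamma=0$, so all $\dot a_i=0$.

Thus $N=0$ on every piece. Equations (18) and (16) give $\dot\lambda Y_1\equiv0$, so $\dot k_1=\dot k_2=0$. We conclude that $\dot q=0$.

### B.3 Openness, density and rate

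Define $\mathcal O$ as the set of spectra for which some $c_*>0$ satisfies
$$\|\mathcal R(\tilde q)\|\ge c_*|\tilde q-q|\quad\text{for all }\tilde q\in\mathcal P.\tag{21}$$
The map $\mathcal R$ is smooth on each piece. For a spectrum with a break, Eq. (21) holds near $q$ by B.2, and elsewhere by B.1 and compactness.

Such spectra are dense. To approximate a given $\Pi$, smooth it with a narrow Gaussian in $\ln\varepsilon$ and add a small multiple of $H(\varepsilon_0-\varepsilon)$.

Next, change the detected fluxes by a signed measure, and let $Z(E)$ be the integral of this change from $E_-$ to $E$. The weights in $\mathcal R$ vanish at the ends of the window. Their first energy derivatives are $O(2^{-j})$ uniformly on $\mathcal P$, and this remains true after differentiation with respect to $\tilde q$. Integration by parts gives
$$\sup_{\mathcal P}\big(\|\Delta\mathcal R\|+\|\partial_{\tilde q}\Delta\mathcal R\|\big)\le \mathrm{const}\,\|Z\|_{L^2}.\tag{22}$$

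For openness, let $\Pi$ converge weakly to $\Pi_0\in\mathcal O$. The expected number of neutrinos of either class in $[E_-,E]$ from one pion is bounded by three. It is also continuous in the pion energy, because the decay products have the uniform distributions of Eq. (1). Hence $\|Z\|_{L^2}\to0$ by bounded convergence.

Both residuals vanish at $q$. The pieces containing $q$ are convex, and the others lie at a positive distance from $q$. Equation (22) therefore bounds the difference of the residuals by $\mathrm{const}\,\|Z\|_{L^2}|\tilde q-q|$. So Eq. (21) persists near $\Pi_0$, with $c_*/2$ in place of $c_*$.

Finally, take the change to be the Poisson fluctuation. Then $\langle|Z(E)|^2\rangle\le\mathrm{const}/t$. By Eq. (22), the quantity $\xi=\sup_{\mathcal P}\|\widehat{\mathcal R}-\mathcal R\|$ obeys $\langle\xi^2\rangle\le\mathrm{const}/t$. Since $\hat q$ is a minimizer and $\mathcal R(q)=0$,
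$$c_*|\hat q-q|\le\|\mathcal R(\hat q)\|\le\|\widehat{\mathcal R}(\hat q)\|+\xi\le\|\widehat{\mathcal R}(q)\|+\xi\le2\xi .$$
This proves Eq. (15). ∎
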